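\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newtheorem*{recycles}{Theorem \ref{thm:cycles}}
\newtheorem*{remono}{Lemma \ref{lem:mono}}
\newtheorem*{resingle}{Lemma \ref{lem:single}}
\newtheorem*{rebundle}{Lemma \ref{lem:bundle}}

\begin{document}
\title{A short proof of the degree sequence bound\\ for paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite{DMNNP} bounded the number of paths between two vertices of a simple graph by a product over its degrees, and so settled a conjecture of Kir\'aly~\cite{Kiraly} on the number of cycles. We give a short proof of their bound, with the same constants, which can be checked by hand.
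\end{abstract}

\section{Introduction}

How fast can the number of cycles of a simple graph grow with its number $m$ of edges? Kir\'aly~\cite{Kiraly} predicted an upper bound of $O(1.4^m)$. Arman and Tsaturian~\cite{AT} showed that for large $m$ the maximum lies between $1.37^m$ and $1.443^m$, and the prediction was then confirmed by Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle.

\begin{theorem}[\cite{DMNNP}]\label{thm:cycles}
The number of cycles in an $m$-edge simple graph is $O(\gamma^m)$, where\footnote{The exponent is misprinted as $1/10$ in Theorem~1 of the arXiv version of~\cite{DMNNP}. We use the numbering of that version throughout.} $\gamma=442368^{1/40}\approx1.384$.
\end{theorem}

They derive this, along with bounds for $4$-regular, planar and dense graphs, from their main theorem, which bounds the number $p_{s,t}(G)$ of $s$--$t$ paths of a graph $G$ in terms of its degrees. That statement needs some notation and appears below as Theorem~\ref{thm:paths}. Our purpose is to give it a simpler proof.

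The only earlier proof that we know of is the one in~\cite{DMNNP}. It is an induction with two laborious parts. The first is a structural analysis of the trees, called funnels, through which several paths from $s$ can be forced into a single vertex. The second is an inequality in arbitrarily many variables. That inequality is proved by a double induction with three reduction rules, and the rules are shown to suffice by computations over several hundred cases.

We replace both parts. Funnels disappear once we allow parallel edges and charge a fixed factor for each surplus edge. We can then follow the short contraction and deletion argument that \cite[Theorem~6]{DMNNP} uses for a weaker multigraph bound. For the inequality, the new observation is that $l$ parallel edges from $s$ to a vertex with $n$ other edges can be traded for $l$ single edges to vertices with $\max(n,l)$ other edges each. This reduces everything to the easy case of single edges, where we use the tangent line argument of~\cite{DMNNP}. The trade is justified by an inequality in two variables. Twelve small cases of it are checked by adding entries of a table of logarithms.

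Section~\ref{sec:results} states Theorem~\ref{thm:paths} and its multigraph form, and derives Theorem~\ref{thm:cycles}. Section~\ref{sec:proof} contains the induction, and Section~\ref{sec:postponed} proves the three lemmas that it uses. No result of~\cite{DMNNP} is assumed.

\section{Main Results}\label{sec:results}

\subsection{Introducing Theorem~\ref{thm:paths}}

The following weights are those of~\cite{DMNNP}; logarithms are to base $e$. Put $\rho=(4/3)^{1/4}$ and $b(0)=b(1)=1$, and for $k\ge2$ put
\[
b(k)=\bigl(\rho\,(k-1)!\bigr)^{1/(k-1)},\qquad \lambda(k)=\log\frac{b(k+1)}{b(k)}.
\]
Set $a(k)=\alpha(k)b(k)$, where
\begin{gather*}
\alpha(0)=1,\qquad \alpha(1)=\sqrt{2/\rho^5},\qquad \alpha(2)=\frac2{\rho^3},\qquad \alpha(3)=\frac{6}{\rho^4b(3)b(5)},\\
\alpha(k)=\frac{\alpha(k-1)}{1+k(\lambda(k-1)-\lambda(k))}\qquad(k\ge4).
\end{gather*}
The weight of a graph $G$ with a distinguished vertex $s$ is
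\[
q_s(G)=a(\deg s)\prod_{v\in V(G)\setminus\{s\}}b(\deg v).
\]

\begin{theorem}[{\cite[Theorem 7]{DMNNP}}]\label{thm:paths}
Any two vertices $s,t$ of a simple graph $G$, distinct or not, satisfy $p_{s,t}(G)\le q_s(G)$.
\end{theorem}

It is convenient to write $\theta(k)=k\lambda(k)$ for $k\ge2$. Since $b(k+1)^k=k\,b(k)^{k-1}$, we have
\begin{equation}\label{eq:theta}
e^{\theta(k)}=\frac{k}{b(k)}.
\end{equation}
Table~\ref{tab:values} lists the numerical values that we need. Note that $b(2)=\rho$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{c|cccccccccc}
$k$&2&3&4&5&6&7&8&9&10&11\\\hline
$\log b(k)$&0.0719&0.3825&0.6212&0.8125&0.9719&1.1085&1.2282&1.3346&1.4304&1.5176\\
$\log a(k)$&0.5493&0.6916&0.7566&0.7999&0.8314\\
$\log k$&0.6931&1.0986&1.3863&1.6094&1.7918
\end{tabular}
\caption{Values obtained from the definitions, rounded to four places.}\label{tab:values}
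\end{table}

\subsection{A bound for multigraphs}

Our multigraphs have no loops. Degrees count edges with multiplicity, and paths that use different parallel edges are different. Let $x(G)$ be the number of edges of $G$ minus the number of adjacent pairs of vertices, and let
\[
Q_s(G)=\rho^{x(G)}q_s(G).
\]

\begin{theorem}\label{thm:multi}
Any two vertices $s,t$ of a multigraph $G$, distinct or not, satisfy $p_{s,t}(G)\le Q_s(G)$.
\end{theorem}

Theorem~\ref{thm:paths} is the case $x(G)=0$. The factor $\rho^{x(G)}$ is the natural one, because $G$ can be made simple by subdividing $x(G)$ edges, and each new vertex has weight $b(2)=\rho$. So the two theorems are equivalent, but the second lets us contract edges during the induction.

\subsection{Implications of Theorem~\ref{thm:paths}}

For completeness we derive the bound on cycles, with an explicit constant. The other applications can be found in \cite[Section~2.3]{DMNNP}. We use that $\lambda$ and $\alpha$ decrease for $k\ge2$, which is part of Lemma~\ref{lem:mono} below.

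\begin{recycles}[Restated]
An $m$-edge simple graph has fewer than $5\gamma^m$ cycles.
\end{recycles}
\begin{proof}
We have $\gamma=b(5)^{2/5}$, and Table~\ref{tab:values} gives $\lambda(4)>\frac12\log\gamma>\lambda(5)$. Hence the maximum of $b(k)\gamma^{-k/2}$ over $k\ge2$ is attained at $k=5$, and $b(k)\le\gamma^{k/2}$ for all $k\ge0$. Also $\alpha(k)\le\alpha(2)<1.62$ for all $k\ge0$. By Theorem~\ref{thm:paths}, a simple graph with $j$ edges therefore has at most $1.62\gamma^j$ paths between any two vertices.

Now list the edges of the given graph as $e_0,\dots,e_{m-1}$. A cycle whose last edge in this list is $e_j$ is determined by a path between the ends of $e_j$ that uses only the $j$ earlier edges. So there are at most $1.62\sum_{j<m}\gamma^j<5\gamma^m$ cycles.
\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:proof}

The induction needs three facts about the weights, which are proved in Section~\ref{sec:postponed}. The second deals with single edges at $s$, and the third trades parallel edges for single ones.

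\newcommand{\smono}{On the integers $k\ge2$,
\begin{itemize}
\item[\textnormal{(a)}] $\lambda(k)$ is positive and decreasing, while $\theta(k)$ is increasing and less than $1$;
\item[\textnormal{(b)}] $\alpha(k)$ is decreasing, while $a(k)b(k)/k$, $a(k)$ and $k\alpha(k)$ are non-decreasing.
\end{itemize}}
\begin{lemma}\label{lem:mono}
\smono
\end{lemma}

\newcommand{\ssingle}{For integers $k\ge1$ and $n_1,\dots,n_k\ge2$,
\[\sum_{i=1}^k\alpha(n_i)\le a(k)\prod_{i=1}^ke^{\lambda(n_i)}.\]}
\begin{lemma}\label{lem:single}
\ssingle
\end{lemma}

\newcommand{\sbundle}{For integers $n\ge2$ and $l\ge1$, and $N=\max(n,l)$,
\[\frac{\alpha(n)}{\alpha(N)}\,e^{l\lambda(N)}\le\rho^{l-1}\,\frac{b(n+l)}{b(n)}.\]}
\begin{lemma}\label{lem:bundle}
\sbundle
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:paths} and~\ref{thm:multi}]
We prove Theorem~\ref{thm:multi} by induction on $|V(G)|$. We have $1=a(0)<a(1)<a(2)$ and $1=b(0)=b(1)<b(2)$, so by Lemma~\ref{lem:mono} both $a$ and $b$ are non-decreasing and at least $1$. Thus $Q_s(G)\ge1$, and $Q_s$ does not increase when we pass to a subgraph containing $s$. We may therefore assume that $p_{s,t}(G)\ge2$; in particular, $s\ne t$ and $\deg s\ge1$. Let $H=G-s$.

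\medskip\noindent\emph{Case 1: some vertex $v$ is isolated in $H$.}
If $v\neq t$, then $v$ lies on no $s$--$t$ path, and we apply induction to $G-v$. If $v=t$, then $p_{s,t}(G)$ is the number $l\ge2$ of edges between $s$ and $t$, and Lemma~\ref{lem:mono}(b) gives
\[
Q_s(G)\ge\rho\,a(l)b(l)\ge\rho\,l\,\frac{a(2)b(2)}2=l.
\]

\medskip\noindent\emph{Case 2: some vertex $v$ is incident with exactly one edge $vw$ of $H$.}
Contract $vw$ in $G$, keeping parallel edges, to obtain a multigraph $G'$. If $t\in\{v,w\}$, the new vertex takes the name $t$. An $s$--$t$ path consists of an edge $su$ and a $u$--$t$ path of $H$, and contracting a pendant edge of $H$ does not change the number of the latter. So $p_{s,t}(G')=p_{s,t}(G)$, and by induction it is enough to show that $Q_s(G')\le Q_s(G)$.

If $v$ or $w$ has degree one in $G$, the contraction amounts to deleting that vertex, and we are done. Otherwise let $d,d'\ge2$ be their degrees in $G$. The new vertex has degree $d+d'-2$, and since $\lambda$ is decreasing,
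\[
\frac{b(d+d'-2)}{b(d')}\le\frac{b(d)}{b(2)},\qquad\text{that is,}\qquad \rho\,b(d+d'-2)\le b(d)b(d').
\]
The only possible common neighbor of $v$ and $w$ is $s$, so $x(G')\le x(G)+1$. Hence $Q_s(G')\le Q_s(G)$.

\medskip\noindent\emph{Case 3: $H$ has minimum degree at least two.}
Suppose that $s$ has neighbors $r_1,\dots,r_c$ and is joined to $r_i$ by $l_i$ edges. Put
\[
k=\sum_i l_i,\qquad n_i=\deg_H r_i,\qquad N_i=\max(n_i,l_i),\qquad z=\prod_i\frac{\alpha(n_i)}{\alpha(N_i)}.
\]
Every factor of $z$ is at least $1$, so $\alpha(n_i)\le z\alpha(N_i)$ for each $i$. Apply Lemma~\ref{lem:single} to the list of $k$ numbers in which $N_i$ is repeated $l_i$ times, and then apply Lemma~\ref{lem:bundle} for each $i$. This gives
\begin{equation}\label{eq:main}
\begin{split}
\sum_il_i\alpha(n_i)\le z\sum_il_i\alpha(N_i)
&\le a(k)\prod_i\frac{\alpha(n_i)}{\alpha(N_i)}\,e^{l_i\lambda(N_i)}\\
&\le a(k)\prod_i\rho^{l_i-1}\frac{b(n_i+l_i)}{b(n_i)}.
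\end{split}
\end{equation}
Multiply \eqref{eq:main} by $\rho^{x(H)}\prod_{v\in V(H)}b(\deg_Hv)$. The first expression becomes $\sum_il_iQ_{r_i}(H)$. The last becomes $Q_s(G)$, because $x(G)=x(H)+\sum_i(l_i-1)$. By induction,
\[
p_{s,t}(G)=\sum_il_i\,p_{r_i,t}(H)\le\sum_il_i\,Q_{r_i}(H)\le Q_s(G).\qedhere
\]
\end{proof}

Inequality \eqref{eq:main} is \cite[Lemma~26]{DMNNP}, the statement for which the double induction and its computations were needed.

\section{Postponed proofs}\label{sec:postponed}

The monotonicity properties in Lemma~\ref{lem:mono} can be found in \cite[Section~4]{DMNNP}. For (a) we use an averaging argument in place of Stirling's formula. For (b) we follow the calculation in the proof of \cite[Lemma~12]{DMNNP}.

\begin{remono}[Repeated]
\smono
\end{remono}
\begin{proof}
(a) Let $u_1=\log(2/\rho)$, and let $u_j=j\log(1+1/j)$ for $j\ge2$. As $3/2<2/\rho<2$, the sequence $u_j$ is increasing and lies in $(0,1)$, while $u_j/j$ is decreasing. By telescoping and \eqref{eq:theta},
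\[
\sum_{j=1}^{k-1}u_j=\log\frac{k^{k-1}}{\rho\,(k-1)!}=(k-1)\theta(k)=2\lambda(k)\sum_{j=1}^{k-1}j.
\]
Thus $\theta(k)$ is the mean of the numbers $u_j$ with $j<k$, and $2\lambda(k)$ is the mean of the numbers $u_j/j$ with $j<k$, weighted by $j$. This proves (a).

(b) For $j\ge3$, write
\[
\delta_j=\lambda(j-1)-\lambda(j)>0,\qquad \sigma_j=\frac{\alpha(j-1)-\alpha(j)}{\delta_j}.
\]
For $j\ge4$, the definition of $\alpha$ says that $\sigma_j=j\alpha(j)$. For $j=3$, the values $\alpha(2)\approx1.612$, $\alpha(3)\approx1.362$ and $\delta_3\approx0.072$ give
\begin{equation}\label{eq:sigma3}
2\alpha(2)<3.4<\sigma_3<3.6<3\alpha(3).
\end{equation}
So for all $j\ge3$ we have $0<\sigma_j\le j\alpha(j)$, and hence
\[
1<\frac{\alpha(j-1)}{\alpha(j)}\le1+j\delta_j\le e^{j\delta_j}.
\]
It follows that $\alpha$ is decreasing and that
\[
\log\frac{a(j)}{a(j-1)}\ge\lambda(j-1)-j\delta_j=\theta(j)-\theta(j-1).
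\]
Therefore $a(k)e^{-\theta(k)}=a(k)b(k)/k$ is non-decreasing. Multiplying it by the increasing sequence $e^{\theta(k)}$ once gives $a(k)$, and twice gives $k\alpha(k)$.
\end{proof}

The next proof is the tangent line argument of \cite[Lemmas~23 and~26]{DMNNP}, which we need only for single edges.

\begin{resingle}[Repeated]
\ssingle
\end{resingle}
\begin{proof}
First let $k\ge2$, and keep the notation of the previous proof. By Lemma~\ref{lem:mono}(b) and \eqref{eq:sigma3}, we have $\sigma_j\le k\alpha(k)$ for $3\le j\le k$, and $\sigma_j\ge k\alpha(k)$ for $j>k$. Sum the identity $\alpha(j-1)-\alpha(j)=\sigma_j\delta_j$ over $n<j\le k$ if $n\le k$, and over $k<j\le n$ otherwise. In both cases we obtain
\[
\alpha(n)\le\alpha(k)+k\alpha(k)\bigl(\lambda(n)-\lambda(k)\bigr)\qquad(n\ge2).
\]
With $\Lambda=\sum_i\lambda(n_i)$, this and \eqref{eq:theta} yield
\[
\sum_i\alpha(n_i)\le k\alpha(k)\bigl(1+\Lambda-\theta(k)\bigr)\le k\alpha(k)e^{\Lambda-\theta(k)}=a(k)e^{\Lambda}.
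\]
For $k=1$, apply the case $k=2$ to the list $n_1,n_1$. Since $e^{\lambda(n_1)}\le e^{\lambda(2)}=\sqrt{2/\rho}$, we get
\[
\alpha(n_1)\le\tfrac12a(2)e^{2\lambda(n_1)}\le\rho^{-2}\sqrt{2/\rho}\;e^{\lambda(n_1)}=a(1)e^{\lambda(n_1)}.\qedhere
\]
\end{proof}

It remains to justify the trade.

\begin{rebundle}[Repeated]
\sbundle
\end{rebundle}
\begin{proof}
Let $D(n,l)$ be the logarithm of the right side minus the logarithm of the left side. We must show that $D(n,l)\ge0$.

For $1\le l\le n$ we have
\[
D(n,l)=(l-1)\log\rho+\log\frac{b(n+l)}{b(n)}-l\lambda(n).
\]
This vanishes at $l=1$, and it is concave in $l$ because $\lambda$ is decreasing. It is therefore non-negative throughout this range provided that $D(n,n)\ge0$.

So assume that $l\ge n$. By \eqref{eq:theta},
\begin{equation}\label{eq:D}
D(n,l)=\log\frac{\rho^{l-1}a(l)b(n+l)}{l\,a(n)}.
\end{equation}
Since $\theta$ is increasing, $\lambda(n+l)\ge\theta(l)/(n+l)\ge\lambda(l)/2$. Since $a(l)b(l)/l$ is non-decreasing, it follows that
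\[
D(n,l+1)-D(n,l)\ge\log\rho+\lambda(n+l)-\lambda(l)\ge\log\rho-\tfrac12\lambda(l).
\]
This is positive for $l\ge6$, as $\lambda(6)<0.14<2\log\rho$. Hence we need only consider $l=n\ge6$, and $n\le l\le6$ with $n\le 5$. In the first case, \eqref{eq:theta} and $\theta<1$ give
\[
D(n,n)=\log(2\rho^{n-1})-\theta(2n)>\log(2\rho^5)-1>0.
\]
In the second case, $D(2,2)=0$ because $(\rho b(4))^3=6\rho^4=8$, and $D(2,3)=0$ because $\rho^2a(3)b(5)=6/\rho^2=3a(2)$. Substituting Table~\ref{tab:values} into \eqref{eq:D} gives the other twelve values, each with an error below $0.001$:
\[
\begin{array}{c|ccccc}
D(n,l)&l=2&l=3&l=4&l=5&l=6\\\hline
n=2&0&0&0.009&0.037&0.078\\
n=3&&0.017&0.003&0.015&0.042\\
n=4&&&0.058&0.056&0.073\\
n=5&&&&0.109&0.117
\end{array}
\]
All twelve are positive, which completes the proof.
\end{proof}

\begin{remark}
The first two rows of this array are themselves instances of Theorem~\ref{thm:multi}. If $G$ is an $s$--$t$ path whose edges have multiplicities $l,2$ in this order, with $l\ge2$, then $Q_s(G)/p_{s,t}(G)=e^{D(2,l)}$. For multiplicities $l,3,2$ with $l\ge3$, the ratio is $e^{D(3,l)}$. So the narrow margins in the array belong to the theorem and are not caused by our method.
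\end{remark}

\begin{thebibliography}{9}

\bibitem{AT}
{\sc Arman, A., and Tsaturian, S.}
\newblock The maximum number of cycles in a graph with fixed number of edges.
\newblock {\em Electron. J. Combin. 26}, 4 (2019), P4.42.

\bibitem{DMNNP}
{\sc Dvo\v{r}\'ak, Z., Morrison, N., Noel, J.~A., Norin, S., and Postle, L.}
\newblock Bounding the number of cycles in a graph in terms of its degree sequence.
\newblock {\em European J. Combin. 91} (2021), 103206. arXiv:1907.12091.

\bibitem{Kiraly}
{\sc Kir\'aly, Z.}
\newblock Maximum number of cycles and Hamiltonian cycles in sparse graphs.
\newblock Technical report, Egerv\'ary Research Group, Budapest, 2009.

\end{thebibliography}

\end{document}
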